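\documentclass[12pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\co}{\mathfrak{co}(4)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Pohozaev constraint for bubbling Yang--Mills fields]{A short proof of the Pohozaev constraint for bubbling Yang--Mills fields in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

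\begin{document}

\begin{abstract}
When a sequence of Yang--Mills connections on a four-manifold develops a bubble, the curvatures of the limit and of the bubble obey a constraint involving the Weyl tensor. We give a short proof of this theorem of Gauvrit \cite{Gau}. The analysis of the neck is reduced to one elementary inequality for compactly supported $2$-forms on $\R^4$. It needs no Coulomb gauge on the neck, no sharp decay estimate and no expansion in spherical harmonics.
\end{abstract}

\maketitle

\section*{Introduction}

By the work of Uhlenbeck \cite{U1,U2}, a sequence of Yang--Mills connections with bounded energy on a closed four-manifold subconverges away from finitely many points, at which bubbles form. Not every limit can carry every bubble. For a metric that is conformally flat near the concentration point, Yin \cite{Yin} found seven bilinear equations between the curvature of the limit at that point and the curvature of the bubble at infinity. Gauvrit \cite{Gau} extended them to all metrics, where they acquire a term containing the Weyl tensor. This note gives a simpler proof of Gauvrit's theorem.

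Throughout, $(M^4,h)$ is a closed oriented Riemannian manifold and $G$ is a compact Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. We begin with a single bubble.

\begin{definition}\label{bubbling}
Let $A_k$ be Yang--Mills $G$-connections over $M$, let $p_k\to p$ in $M$ and let $\lambda_k\to0^+$. Use normal coordinates centred at $p_k$, built from convergent orthonormal frames. The sequence has limit $A_\infty$ and bubble $\widehat A_\infty$, which are Yang--Mills connections over $M$ and $\R^4$, if
\begin{enumerate}
\item[(i)] $A_k\to A_\infty$ modulo gauge in $\mathcal C^\infty_{\mathrm{loc}}(M\setminus\{p\})$;
\item[(ii)] the pull-backs of $A_k$ by $x\mapsto\lambda_kx$ tend to $\widehat A_\infty$ modulo gauge in $\mathcal C^\infty_{\mathrm{loc}}(\R^4)$;
\item[(iii)] $\displaystyle\lim_{\delta\to0}\limsup_{k\to\infty}\int_{N_k(\delta)}|F_{A_k}|_h^2\,\vol_h=0$, where $N_k(\delta)=\{\lambda_k/\delta\le|x|\le\delta\}$ is the neck.
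\end{enumerate}
\end{definition}

Rescaling by $x\mapsto p_k+\lambda_kx$ in a fixed normal chart at $p$ gives the same bubble, since the two rescaled charts differ by maps that converge smoothly to the identity.

To compare the two curvatures one needs a gauge on the neck. We allow any \emph{admissible} gauge (Definition \ref{admissible}). The gauge in which Gauvrit states his theorem is admissible.

\begin{theorem}[{\cite[Theorem 0.2]{Gau}}]\label{main}
In the situation of Definition \ref{bubbling} and in an admissible gauge, put
\[
a=F_{A_\infty}(0),\qquad b=(\psi^*F_{\widehat A_\infty})(0),\qquad\text{where }\psi(x)=x/|x|^2 .
\]
Let $\widehat S$ be the stress-energy tensor of the bubble and $\W$ the Weyl tensor of $h$ at $p$. Then
\[
\mathrm P=a\circ b+\int_{\R^4}\langle\widehat S\otimes\W,\T\rangle\,\vol
\]
is symmetric and traceless. Here $\langle\widehat S\otimes\W,\T\rangle_{ij}=\widehat S_{mn}\W_{\alpha\mu\beta\nu}\T^{ij}_{mn\alpha\mu\beta\nu}$ and
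\begin{equation}\label{defT}
\T^{ij}_{mn\alpha\mu\beta\nu}=\frac{1}{3\pi^2}\,\delta_{m\alpha}x^\nu\Big(\delta_{n\beta}\delta_{i\mu}x^j-\delta_{ni}\delta_{j\beta}x^\mu+\frac14\delta_{n\beta}\delta_{ij}x^\mu\Big).
\end{equation}
\end{theorem}

\begin{remark}
This $\mathrm P$ is the tensor obtained in the proof of \cite[Proposition 3.2]{Gau}. The eight-index tensor displayed there, and in \cite[Theorem 3.8]{Gau}, is $\T^{ij}-\T^{ji}+\delta_{ij}\T^{ll}$ in our notation. It belongs to the equivalent formulation $\mathrm P_{ij}-\mathrm P_{ji}+\delta_{ij}\operatorname{tr}\mathrm P=0$. The skew term in those statements is to be read as $(a\circ b)_{ij}-(a\circ b)_{ji}$, as at the end of that proof.
\end{remark}

The integral vanishes if $\W=0$, and also if the bubble is self-dual or anti-self-dual, because then $\widehat S=0$. These cases give the obstructions to bubbling in \cite{Yin} and \cite[Section 4]{Gau}, which we do not repeat. We do prove the constraint coming from gauge symmetry and the extension to bubble-trees (Theorems \ref{gauge} and \ref{tree}).

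As in \cite{Yin,Gau}, the theorem comes from a Pohozaev identity on the ball of radius $\sqrt{\lambda_k}$. The difficulty is to find the curvature on the boundary of that ball. Yin and Gauvrit expand the connection form in a Coulomb gauge on the neck. Gauvrit starts from Rivi\`ere's gauge \cite{R1} with sharp decay bounds, proves weighted estimates for the Poisson equation on degenerating annuli, and then sorts the low harmonic modes. Waldron and Yin \cite[Section 2]{WY} have an easier route, which is the closest to ours. They use the first-order equation satisfied by the curvature itself, and analyse it through the spectrum of $\star\diff$ on $\Sph^3$. This gives an expansion with rates, which they apply to a different obstruction.

We also use the first-order equation, but we decompose nothing. We subtract the expected answer $a+\lambda_k^2\psi^*b$ from the curvature, cut off, and apply a variant of the Cauchy--Pompeiu inequality (Lemma \ref{kernel}). The error terms are quadratic, so the sharp decay exponent $2$ of \cite{Ra,GP} is not needed and any exponent above $1$ suffices. We take $4/3$, which the maximum principle provides. The interior term of the Pohozaev identity is then handled by dominated convergence, and its Ricci part by one Lie bracket. The only results of gauge theory that we quote are three classical theorems of Uhlenbeck, stated in the appendix.

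\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec:stress} contains the Pohozaev identity and the flux of the model field $a+\psi^*b$. Section \ref{sec:neck} determines the curvature in the middle of the neck. Section \ref{sec:proof} proves Theorem \ref{main} and its two complements. The appendix constructs admissible gauges. This construction is not needed if, as in \cite{Gau}, the gauge is given.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $\xi$ is the Euclidean metric and $r=|x|$. Norms, $\star$, $\nabla$ and $\vol$ are Euclidean unless a metric is indicated. Repeated indices are summed.
\item For $\mathfrak g$-valued $2$-forms, $(E\circ E')_{ij}=\langle E_{i\alpha},E'_{j\alpha}\rangle$ and $\langle E,E'\rangle=\operatorname{tr}(E\circ E')$. We regard $a$ and $b$ as constant forms on $\R^4$, and $2$-tensors as matrices.
\item $F_k=F_{A_k}$, and $h_k$ is the metric in the chart centred at $p_k$. Thus $h_k=\xi+\gamma_k+O(r^3)$, where the expansion may be differentiated and the quadratic terms $\gamma_k$ converge to
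\[
\gamma_{\alpha\beta}=-\tfrac13\mathrm{Rm}_{\alpha\mu\beta\nu}(p)\,x^\mu x^\nu .
\]
This formula fixes the sign of the curvature.
\item Constants $C$ and bounds $O(\cdot)$ are independent of $k$ and $\delta$.
\end{itemize}

\section{The stress-energy tensor}\label{sec:stress}

\subsection{Pohozaev identities}

The stress-energy tensor of a $\mathfrak g$-valued $2$-form $F$ is
\[
S=S_{F,h}=\tfrac14|F|_h^2\,h-F\circ_hF .
\]
It is symmetric, $h$-traceless and gauge invariant. If $F$ is the curvature of a Yang--Mills connection, then $S$ is divergence-free: the Yang--Mills equation and the Bianchi identity both applied to $F\circ_hF$ give $\operatorname{div}_h(F\circ_hF)=\frac14\diff|F|_h^2$. Hence, for a vector field $Z$ on a ball $\B_\rho$ in normal coordinates,
\begin{equation}\label{poho}
\int_{\partial\B_\rho}S(Z,\partial_r)\,\vol_{h|\partial\B_\rho}=\frac12\int_{\B_\rho}\langle S,\Lie_Zh\rangle_h\,\vol_h .
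\end{equation}

Let $\co=\R\,\mathrm{Id}\oplus\mathfrak{so}(4)$. A matrix is symmetric and traceless exactly when it is orthogonal to $\co$. For $K\in\co$ and a symmetric $2$-tensor field $\sigma$, set
\[
X(x)=Kx,\qquad c=\tfrac14\operatorname{tr}K,\qquad \D_K\sigma=\Lie_X\sigma-2c\,\sigma .
\]
Since $K+K^t=2c\,\mathrm{Id}$, we have $\D_K\xi=0$. Since $S$ is traceless, $\Lie_Zh$ may be replaced by $\D_Kh$ in \eqref{poho} when $Z=X$.

\subsection{The flux of the model field}

\begin{lemma}\label{flux}
Let $a,b$ be constant $\mathfrak g$-valued $2$-forms and $\Phi=a+\psi^*b$. For all $K\in\co$,
\[
\int_{\Sph^3}S_{\Phi,\xi}(Kx,x)\,\vol_{\Sph^3}=\pi^2\langle K,a\circ b\rangle .
\]
\end{lemma}

\begin{proof}
At $x\in\Sph^3$ the differential of $\psi$ is the reflection across $x^\perp$. So the tangential part $\Phi^\top$ equals $(a+b)^\top$, while $\iota_x\Phi=\iota_x(a-b)$. Recall that $\int_{\Sph^3}x^ix^j=\frac{\pi^2}{2}\delta_{ij}$.

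Let $K=\mathrm{Id}$. Since $|E|^2=|E^\top|^2+2|\iota_xE|^2$ for any $2$-form $E$,
\[
S_{\Phi,\xi}(x,x)=\tfrac14|\Phi^\top|^2-\tfrac12|\iota_x\Phi|^2=\tfrac14|a+b|^2-\tfrac12|\iota_x(a+b)|^2-\tfrac12|\iota_x(a-b)|^2 .
\]
The integral is $\frac{\pi^2}{4}(|a+b|^2-|a-b|^2)=\pi^2\operatorname{tr}(a\circ b)$.

Let $K$ be skew. Then $Kx$ and $\iota_x\Phi$ are tangential, so
\[
S_{\Phi,\xi}(Kx,x)=-\langle\iota_{Kx}(a+b),\iota_x(a-b)\rangle .
\]
The integral is $-\frac{\pi^2}{2}\langle K,(a+b)\circ(a-b)\rangle$. This equals $\pi^2\langle K,a\circ b\rangle$, because $a\circ a$ and $b\circ b$ are symmetric and $b\circ a=(a\circ b)^t$.
\end{proof}

\section{The curvature in the middle of the neck}\label{sec:neck}

Write $\omega=r+\lambda_k/r$.

\begin{definition}\label{admissible}
A sequence of gauges over the necks $N_k(\delta_0)$, with $\delta_0\in(0,1)$ fixed, is \emph{admissible} if for large $k$
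\begin{equation}\label{adm}
r|A_k|+r^2|F_k|+r^3|\nabla F_k|\le C\omega^{4/3}\qquad\text{on }N_k(\delta_0).
\end{equation}
\end{definition}

The gauge in the statement of \cite{Gau} satisfies $r|A_k|+r^2|\nabla A_k|+r^3|\nabla^2A_k|\le C\omega^2$. This implies \eqref{adm}, as $\omega\le2$ on the neck. See Proposition \ref{existence} for a direct construction.

Fix an admissible gauge and put $\widehat F_k=\lambda_k^2F_k(\lambda_k\,\cdot)$. Then \eqref{adm} gives
\begin{equation}\label{decay}
|\widehat F_k|\le Cr^{-10/3}\qquad\text{for }1/\delta_0\le r\le\lambda_k^{-1/2}.
\end{equation}
The next lemma says what $a$ and $b$ mean in this gauge; compare \cite[Theorem 1.1]{Yin}.

\begin{lemma}\label{limits}
Along a subsequence, $F_k\to F^\infty$ locally uniformly on $\{0<r<\delta_0\}$ and $\widehat F_k\to\widehat F^\infty$ locally uniformly on $\{r>1/\delta_0\}$. These limits are the curvatures of $A_\infty$ and $\widehat A_\infty$ in suitable gauges. The forms $F^\infty$ and $\widetilde F^\infty=\psi^*\widehat F^\infty$ extend continuously to $0$.
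\end{lemma}

\begin{proof}
Write $A_\infty$ in a trivialisation that is smooth across $0$. By (i), over annuli exhausting the punctured ball there are gauges in which the connection forms $A_k'$ converge smoothly to $A_\infty$. The transition maps $g_k$ to the admissible gauge satisfy $|\diff g_k|\le C(|A_k|+|A_k'|)$. By \eqref{adm} and Arzel\`a--Ascoli, they subconverge locally uniformly to a map $g$ with $|\diff g|\le C(r^{1/3}+|A_\infty|)\le C$. Thus $g$ extends continuously to $0$, and so does $F^\infty=g^{-1}F_{A_\infty}g$.

By \eqref{decay} the bubble has finite energy, so $\psi^*\widehat A_\infty$ extends smoothly across $0$ by removal of singularities (U1). The bound $r|A_k|\le C\omega^{4/3}$ is invariant under $x\mapsto\lambda_k\psi(x)$, which exchanges the ends of the neck. The same argument therefore applies at the other end.
\end{proof}

We pass to any such subsequence. In Theorem \ref{main}, $a=F^\infty(0)$ and $b=\widetilde F^\infty(0)$.

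\begin{theorem}\label{neck}
$F_k(\sqrt{\lambda_k}\,\cdot)\to a+\psi^*b$ uniformly on $\Sph^3$.
\end{theorem}

The proof rests on the following inequality. Without the factor $\min(1,|y|/|x|)$ it is the usual consequence of the Cauchy--Pompeiu formula for $\diff+\diff^*$.

\begin{lemma}\label{kernel}
For every smooth compactly supported $2$-form $E$ on $\R^4$ and every $x\ne0$,
\[
|E(x)|\le C\int_{\R^4}H(x,y)\big(|\diff E|+|\diff{\star E}|\big)(y)\,\diff y,\qquad H(x,y)=\frac{\min(1,|y|/|x|)}{|x-y|^3}.
\]
\end{lemma}

\begin{proof}
By scaling, assume $|x|=1$. Let $\Gamma(y)=(4\pi^2|x-y|^2)^{-1}$, so that
\[
E_{ij}(x)=\int_{\R^4}\Gamma\,(\diff^*\diff E+\diff\diff^*E)_{ij}.
\]
As $\diff^*=-{\star}\diff{\star}$, one integration by parts gives
\[
E_{ij}(x)=\int_{\R^4}\theta\wedge\diff E+\theta'\wedge\diff{\star E},
\]
where the coefficients of the $1$-forms $\theta,\theta'$ are fixed linear combinations of first derivatives of $\Gamma$. In particular $|\theta|+|\theta'|\le C|x-y|^{-3}$.

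By Stokes' theorem, the integral does not change if we replace $\theta$ by $\theta-\diff f$ with $f$ smooth. Take $f=\chi\ell$, where $\ell$ is the linear function with $\diff\ell=\theta(0)$, and $\chi$ is a fixed cut-off function supported in $\B_{1/2}$ and equal to $1$ near $0$. Then $\theta-\diff f$ vanishes at $0$, is $C$-Lipschitz on $\B_{1/2}$, and equals $\theta$ outside $\B_{1/2}$. Hence $|\theta-\diff f|\le CH(x,\cdot)$. Modify $\theta'$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neck}]
Write $\lambda=\lambda_k$ and
\[
E_k=F_k-a-\lambda^2\psi^*b .
\]
Since $\psi^*b$ has coefficients homogeneous of degree $-4$, we must show that $E_k\to0$ uniformly on $\partial\B_{\sqrt\lambda}$.

The forms $a$ and $\psi^*b$ are closed and coclosed, the latter because $\psi$ is conformal. The Bianchi identity and the Yang--Mills equation therefore give
\[
\diff E_k=-[A_k\wedge F_k],\qquad
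\diff{\star E_k}=-[A_k\wedge\star_{h_k}F_k]+\diff\big((\star-\star_{h_k})F_k\big).
\]
Now $\star-\star_{h_k}$ is $O(r^2)$, with derivative $O(r)$, and $r^2\le\omega^{4/3}$. By \eqref{adm},
\begin{equation}\label{source}
|\diff E_k|+|\diff{\star E_k}|\le Cr^{-3}\omega^{8/3}\qquad\text{on }N_k(\delta_0).
\end{equation}

Fix $\delta<\delta_0$, let $k$ be so large that $4\sqrt\lambda\le\delta$, and let $|x|=\sqrt\lambda$. Then
\begin{equation}\label{Hbounds}
H(x,y)\le\frac{8|y|}{\lambda^2}\quad\text{if }|y|\le\tfrac12\sqrt\lambda,\qquad
H(x,y)\le\frac{8}{|y|^3}\quad\text{if }|y|\ge2\sqrt\lambda,
\end{equation}
and the integral of $H(x,\cdot)$ over the remaining annulus is at most $C\sqrt\lambda$. In polar coordinates this gives
\begin{equation}\label{bulk}
\int_{N_k(\delta)}H(x,y)\,|y|^{-3}\omega(y)^{8/3}\diff y
\le C\int_{\lambda/\delta}^{\sqrt\lambda}\Big(\frac\lambda s\Big)^{2/3}\frac{\diff s}{s}+C\lambda^{1/3}+C\int_{\sqrt\lambda}^{\delta}s^{2/3}\frac{\diff s}{s}
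\le C\delta^{2/3}.
\end{equation}

Choose a smooth $\eta$ supported in $N_k(\delta)$ and equal to $1$ on $N_k(\delta/2)$, with $0\le\eta\le1$ and $|\diff\eta|\le C/r$. Apply Lemma \ref{kernel} to $\eta E_k$. We bound the terms without $\diff\eta$ by \eqref{source} and \eqref{bulk}, and those with $\diff\eta$ by \eqref{Hbounds}. The result is
\[
|E_k(x)|\le C\delta^{2/3}+C\sup_{\delta/2\le r\le\delta}|E_k|+C\sup_{\lambda/\delta\le r\le2\lambda/\delta}\lambda^{-2}r^4|E_k| .
\]
Let $k\to\infty$ and use Lemma \ref{limits}. On the outer annulus, $E_k\to F^\infty-a$ uniformly. On the inner annulus, at the point $\lambda y$, the quantity $\lambda^{-2}r^4|E_k|$ equals
\[
|y|^4\,\big|\widehat F_k(y)-\lambda^2a-\psi^*b(y)\big|,
\]
which tends uniformly to $|y|^4|\widehat F^\infty-\psi^*b|(y)=|\widetilde F^\infty-b|(\psi(y))$. Hence
\[
\limsup_{k\to\infty}\sup_{\partial\B_{\sqrt{\lambda_k}}}|E_k|\le C\Big(\delta^{2/3}+\sup_{r\le\delta}|F^\infty-a|+\sup_{r\le\delta}|\widetilde F^\infty-b|\Big).
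\]
The right-hand side tends to $0$ with $\delta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Conformal symmetry}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K\in\co$. We show that $\langle K,\mathrm P\rangle=0$.

\smallskip
\emph{Step 1: the limit of the Pohozaev identity.} Put $S_k=S_{F_k,h_k}$, and let $\widehat h_k=h_k(\lambda_k\,\cdot)$ and $\widehat S_k=\lambda_k^4S_k(\lambda_k\,\cdot)$ be the rescaled metric and stress-energy tensor. Apply \eqref{poho} with $Z=X$ and $\rho=\sqrt{\lambda_k}$, noting that $\D_Kh_k=\D_K\gamma_k+O(r^3)$. Divide by $\lambda_k^2$, then rescale by $\sqrt{\lambda_k}$ on the left and by $\lambda_k$ on the right:
\begin{multline}\label{scaled}
\int_{\Sph^3}S_k(\sqrt{\lambda_k}\,x)(Kx,x)\,(1+O(\lambda_k))\,\vol_{\Sph^3}\\
=\frac12\int_{\B_{1/\sqrt{\lambda_k}}}\big\langle\widehat S_k,\D_K\gamma_k+O(\lambda_kr^3)\big\rangle_{\widehat h_k}\vol_{\widehat h_k}.
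\end{multline}
By Theorem \ref{neck} and Lemma \ref{flux}, the left-hand side tends to $\pi^2\langle K,a\circ b\rangle$. By (ii) and \eqref{decay}, we have $\widehat S_k\to\widehat S$ pointwise and $|\widehat S_k|\le C(1+r)^{-20/3}$ on the domain of integration. The integrand on the right is thus at most $C(1+r)^{-14/3}$, which is integrable on $\R^4$. Dominated convergence yields
\begin{equation}\label{limitpoho}
\pi^2\langle K,a\circ b\rangle=\frac12\int_{\R^4}\langle\widehat S,\D_K\gamma\rangle\,\vol .
\end{equation}

\smallskip
\emph{Step 2: only the Weyl tensor contributes.} Put $w_{\alpha\beta}=\W_{\alpha\mu\beta\nu}x^\mu x^\nu$ and let $R$ be the Schouten tensor at $p$. The Ricci decomposition of the curvature gives $\gamma=-\frac13(w+\sigma)$, where
\[
\sigma=r^2R+R(x,x)\,\xi-x\otimes Rx-Rx\otimes x .
\]
As observed in \cite[proof of Proposition 3.2]{Gau}, direct differentiation shows that
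\[
\sigma=f\xi+\Lie_Y\xi,\qquad f=3R(x,x),\qquad Y=\tfrac12r^2Rx-R(x,x)\,x .
\]
Since $\D_K\xi=0$ and $[\D_K,\Lie_Y]=\Lie_{[X,Y]}$, it follows that
\[
\D_K\sigma=(Xf)\,\xi+\Lie_{[X,Y]}\xi .
\]
The first term is pointwise orthogonal to $\widehat S$. For the second, apply \eqref{poho} to the bubble and the cubic vector field $Z=[X,Y]$. The boundary term is $O(\rho^{6-20/3})$, which tends to $0$ as $\rho\to\infty$. So $\int_{\R^4}\langle\widehat S,\D_K\sigma\rangle\,\vol=0$, and we may replace $\gamma$ by $-\frac13w$ in \eqref{limitpoho}.

\smallskip
\emph{Step 3: the formula in indices.} Expanding the Lie derivative and using $K+K^t=2c\,\mathrm{Id}$, we find
\begin{align*}
\tfrac12\langle\widehat S,\D_Kw\rangle
&=K_{ij}\Big(\tfrac12x^j\langle\widehat S,\partial_iw\rangle+w_{i\alpha}\widehat S_{j\alpha}\Big)-c\,\langle\widehat S,w\rangle\\
&=K_{ij}\Big(x^jx^\nu\widehat S_{\alpha\beta}\W_{\alpha i\beta\nu}-\widehat S_{i\alpha}w_{j\alpha}+\tfrac14\delta_{ij}\langle\widehat S,w\rangle\Big).
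\end{align*}
By \eqref{defT}, the last bracket is $3\pi^2\langle\widehat S\otimes\W,\T\rangle_{ij}$. Hence \eqref{limitpoho} says that $\langle K,\mathrm P\rangle=0$.
\end{proof}

The main theorem is proved. The rest of this section gives the two complements.

\subsection{Gauge symmetry}

\begin{theorem}[{\cite[Theorem 3.4]{Gau}}]\label{gauge}
Under the hypotheses of Theorem \ref{main}, $\langle a,[b,\zeta]\rangle=0$ for all $\zeta\in\mathfrak g$.
\end{theorem}

\begin{proof}
Define $j_k$ on $\Sph^3$ by $j_k(x)=\sqrt{\lambda_k}\,x$. The inversion fixes $\Sph^3$ and reverses orientation. So Theorem \ref{neck} gives, uniformly as forms on $\Sph^3$,
\[
\lambda_k^{-1}j_k^*F_k\to a+b,\qquad \lambda_k^{-1}j_k^*(\star_{h_k}F_k)\to\star(a-b).
\]
By (U3), $j_k^*A_k$ is gauge equivalent to $\lambda_k\theta_k$ with $\theta_k$ uniformly bounded. By \eqref{adm}, the gauge transformation has differential $O(\lambda_k^{2/3})$. After multiplication by a constant it tends uniformly to the identity, so both limits persist in the new gauge. Along a subsequence, $\theta_k\rightharpoonup\theta$ in $L^2$, and $\diff\theta=a+b$ in the sense of distributions.

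By the Yang--Mills equation, $\diff\langle j_k^*\star_{h_k}F_k,\zeta\rangle=\lambda_k\langle j_k^*\star_{h_k}F_k\wedge[\theta_k,\zeta]\rangle$. Integrate over $\Sph^3$, divide by $\lambda_k^2$ and let $k\to\infty$. Writing $\star(a-b)=\diff\kappa$ on $\R^4$, we obtain
\[
0=\int_{\Sph^3}\langle\diff\kappa\wedge[\theta,\zeta]\rangle=\int_{\Sph^3}\langle\kappa\wedge[a+b,\zeta]\rangle=\int_{\B_1}\langle\star(a-b)\wedge[a+b,\zeta]\rangle .
\]
Thus $0=\langle a-b,[a+b,\zeta]\rangle=2\langle a,[b,\zeta]\rangle$, since $[\,\cdot\,,\zeta]$ is skew.
\end{proof}

\subsection{General bubble-trees}

\begin{theorem}[{cf.\ \cite[Theorem 3.8]{Gau}}]\label{tree}
Let $h_k\to h$ be smoothly convergent metrics on a ball of $\R^4$, for which the standard coordinates are normal at $0$. Let $A_k$ be Yang--Mills for $h_k$, with bounded energy. Suppose that Definition \ref{bubbling} holds on this ball with $p_k=p=0$, except that the convergence in \textup{(ii)} is required only outside a finite set $\Sigma\subset\R^4$. Then the conclusions of Theorems \ref{main} and \ref{gauge} hold.
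\end{theorem}

This applies to any two components of a bubble-tree that are joined by a neck, flat components included. If the outer one is itself a bubble, we first rescale by its scale. Then $h=\xi$ and $\W=0$.

\begin{proof}
Shrink $\delta_0$ so that $\Sigma\subset\B_{1/\delta_0}$. All our arguments are local and uniform in $h_k$. The only one that looks near $\Sigma$ is the passage to the limit on the right of \eqref{scaled}, and there it suffices to know that $\widehat S_k\vol\rightharpoonup\widehat S\,\vol$ as measures on compact sets.

These measures have bounded mass, and $\widehat S_k\to\widehat S$ locally uniformly off $\Sigma$. So any subsequential limit is $\widehat S\,\vol+\sum_{q\in\Sigma}m_q\delta_q$, with symmetric matrices $m_q$. For a compactly supported vector field $Z$, \eqref{poho} gives
\[
\int\langle\widehat S_k,\Lie_Z\widehat h_k\rangle_{\widehat h_k}\vol_{\widehat h_k}=0
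\qquad\text{and}\qquad
\int\langle\widehat S,\Lie_Z\xi\rangle\,\vol=0 .
\]
In the limit, $\sum_q\langle m_q,\Lie_Z\xi(q)\rangle=0$. The symmetric matrices $\Lie_Z\xi(q)$ can be chosen freely, so every $m_q$ vanishes.
\end{proof}

\appendix
\section{Existence of admissible gauges}

Here are the three theorems of Uhlenbeck used in this note. The constants depend only on $G$ and on bounds for the metric.

\begin{itemize}
\item[(U1)] \emph{Removal of singularities} \cite{U1}. A Yang--Mills connection of finite energy on a punctured ball of $\R^4$ is gauge equivalent to one that extends smoothly across the puncture.
\item[(U2)] \emph{$\varepsilon$-regularity} (\cite{U1,U2}; see also \cite[Theorem VII.1]{R2}). If $A$ is Yang--Mills on a small ball $\B_s(x)$ and $\|F_A\|_{L^2(\B_s(x))}\le\varepsilon_0$, then
\[
s^2|F_A(x)|+s^3|\nabla_AF_A(x)|\le C\|F_A\|_{L^2(\B_s(x))}.
\]
\item[(U3)] \emph{Gauges on the sphere} \cite[Section 2]{U1}. A connection over $\Sph^3$ with $\sup|F_A|\le\varepsilon_0$ has a global gauge in which $\sup|A|\le C\sup|F_A|$.
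\end{itemize}

The argument below is classical. It combines the maximum principle on the cylinder, as in \cite[Chapter 9]{FU}, with a radial gauge.

\begin{proposition}\label{existence}
Admissible gauges exist in the situations of Definition \ref{bubbling} and Theorem \ref{tree}.
\end{proposition}

\begin{proof}
By conformal invariance, $A_k$ is Yang--Mills for $g=r^{-2}h_k$. In the variable $t=\log r$, Gauss's lemma gives $g=\diff t^2+g_t$, and $g$ is $O(r^2)$-close in $\mathcal C^2$ to the product metric of $\R\times\Sph^3$. On that product, the curvature term in the Weitzenb\"ock formula for $2$-forms is multiplication by $2$. With Kato's inequality, the function $u=|F_k|_g=r^2|F_k|_{h_k}$ therefore satisfies
\[
\Delta_gu\ge(2-Cr^2-Cu)\,u\qquad\text{where }u>0,
\]
with $\Delta_g=\operatorname{div}_g\operatorname{grad}_g$. On the other hand, $v=r^{4/3}+(\lambda_k/r)^{4/3}$ satisfies $\Delta_gv\le(\frac{16}{9}+Cr^2)v$.

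By (iii) and (U2), $u$ is as small as we wish on $N_k(\delta_1)$ if $\delta_1$ is small and $k$ is large. We fix $\delta_1$ so that on this neck
\[
u\le1,\qquad \Delta_gu\ge\tfrac{17}{9}u\ \text{ where }u>0,\qquad \Delta_gv\le\tfrac{17}{9}v .
\]
Then $u-\delta_1^{-4/3}v$ is nonpositive on the boundary and has no positive interior maximum. Hence $r^2|F_k|\le C\omega^{4/3}$. Applying (U2) on balls of radius comparable to $r$ gives $r^3|\nabla_{A_k}F_k|\le C\omega^{4/3}$ on $N_k(\delta_0)$, where $\delta_0=\delta_1/2$.

By (U3) and scaling, there is a gauge over $\partial\B_{\sqrt{\lambda_k}}$ in which the restriction of $A_k$ satisfies $r|A_k|\le C\lambda_k^{2/3}$. Extend it by parallel transport along the rays. Then $A_k(\partial_t)=0$ and $\partial_tA_k=\iota_{\partial_t}F_k$, so
\[
r|A_k|\le C\lambda_k^{2/3}+C\,\bigg|\int_{\sqrt{\lambda_k}}^r\Big(s+\frac{\lambda_k}{s}\Big)^{4/3}\frac{\diff s}{s}\bigg|\le C\omega^{4/3}.
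\]
Finally $|\nabla F_k|\le C|\nabla_{A_k}F_k|+C(|A_k|+r)|F_k|$, and \eqref{adm} follows.
\end{proof}

\end{document}
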